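# The ℓ-parity conjecture with the leading term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a global field of characteristic $p$, and let $\ell$ be a prime. The $\ell$-parity conjecture, proved by Trihan and Yasuda, recovers the parity of the order of $L(A,s)$ at $s=1$ from the $\ell^\infty$-Selmer group. We strengthen it to a formula for the entire square class of the expansion of $L(A,s)$ at $s=1$: the Birch and Swinnerton-Dyer formula, written with the $\ell$-adic regulator of the Selmer group, holds modulo squares in $\mathbb Q_\ell$. There is no hypothesis on $\ell$, $p$, the reduction, the polarization, or the Shafarevich–Tate group. In particular, a single positive rational number represents the square classes of the $\ell$-adic regulators for all $\ell$, including $\ell=p$. The proof uses spinor norms, degenerations of surfaces, and Lefschetz pencils.

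## 1. Introduction

**1.1. The ℓ-parity conjecture.** Let $C$ be a smooth, projective, geometrically connected curve over a finite field $k=\mathbb F_q$ of characteristic $p$. Let $A$ be an abelian variety over $K=k(C)$, with Néron model $\mathcal A$ and Tamagawa numbers $c_v$. Put $z=1-q^{1-s}$ and expand the Hasse–Weil $L$-function as
$$L(A,s)=L^*(A)\,z^{r(A)}+\cdots,\qquad L^*(A)\in\mathbb Q^\times .$$
The Birch and Swinnerton-Dyer conjecture (BSD) asserts that $\text{Ш}(A)$ is finite, that $r(A)=\operatorname{rk}A(K)$, and that
$$L^*(A)=b(A)\operatorname{Reg}(A),\qquad b(A):=\frac{q^{\chi(C,\operatorname{Lie}\mathcal A)}\cdot\prod_v c_v\cdot\#\text{Ш}(A)_{\rm nd}}{\#A(K)_{\rm tors}\cdot\#A^\vee(K)_{\rm tors}}$$
(see [GS20, §4]). Here $\operatorname{Reg}(A)$ is the Néron–Tate regulator, with heights measured in units of $\log q$, and $\text{Ш}(A)_{\rm nd}$ is the quotient of $\text{Ш}(A)$ by its maximal divisible subgroup.

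Unconditionally, each primary part of $\text{Ш}(A)_{\rm nd}$ is finite, and almost all of them have square order by the Cassels–Tate pairing. So $b(A)$ makes sense as a formal product of prime powers, and it has a class in $\mathbb Q_{>0}/\mathbb Q^{\times2}$.

Let $\operatorname{rk}_\ell A$ be the corank of $\operatorname{Sel}_{\ell^\infty}A$. The root number is $w(A)=(-1)^{r(A)}$, so the $\ell$-parity conjecture $(-1)^{\operatorname{rk}_\ell A}=w(A)$ says that $\operatorname{rk}_\ell A\equiv r(A)\bmod 2$.

**1.2. The status of the parity statement.** Trihan and Wuthrich [TW11] proved the $p$-parity conjecture for elliptic curves when $p>3$. Česnavičius [Čes18, Thm. 1.4] proved the $\ell$-parity conjecture over $K\mathbb F_{q^2}$ for $\ell\ne p$, assuming a polarization of degree prime to $\ell$ and, if $\ell=2$, component groups of odd order. Trihan and Yasuda [TY14] proved it for all $A$ and all $\ell$, using the orthogonality of Frobenius. These results determine the parity of the valuation of $L(A,s)\in\mathbb Q_\ell((z))^\times$. We determine its class modulo squares.

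**1.3. The status of the leading term.** Kato and Trihan [KT03] proved BSD whenever $\text{Ш}(A)[\ell^\infty]$ is finite for one prime $\ell$. Without finiteness there are cohomological formulas for $\ell$-adic absolute values of special values; see [Sch82], [Mil86], and, with no semisimplicity assumption, [Mon25]. An absolute value does not detect whether a unit is a square.

Square classes have been studied in related settings. Abdurrahman and Venkatesh [AV23] use spinor norms to treat central values of unramified symplectic local systems with finite coefficients. Elsenhans and Jahnel [EJ15] treat the value of a Frobenius polynomial at $-1$. The preprint [Sig26] treats the intersection form on the whole middle $\ell$-adic cohomology for $\ell\ne p$.

**1.4. The ℓ-adic regulator.** The $\mathbb Z_\ell$-module
$$S_\ell(A):=\operatorname{Hom}(\mathbb Q_\ell/\mathbb Z_\ell,\operatorname{Sel}_{\ell^\infty}A)$$
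is free of rank $\operatorname{rk}_\ell A$. For an isogeny $\phi\colon A\to A'$, put $Q(\phi):=\prod_\ell[S_\ell(A'):\phi S_\ell(A)]$.

The Néron–Tate height of a polarization $\lambda$ extends canonically to a symmetric form $h_1$ on $S_\ell(A)\otimes\mathbb Q$. This form is not known to be nondegenerate. Its radical carries an alternating form $h_2$, the radical of $h_2$ carries a symmetric form $h_3$, and so on, until the radical vanishes. These are analogues of the derived heights of Bertolini and Darmon [BD95]; they are constructed in §§2–3. Taking each form modulo its radical, set
$$\operatorname{Reg}_\ell(A,\lambda):=\prod_i\det h_i\ \in\ \mathbb Q_\ell^\times/\mathbb Q_\ell^{\times2}.$$
If $\text{Ш}(A)$ is finite, this is the class of $Q(\lambda)\operatorname{Reg}(A)$.

**Theorem 1.5.** *For every abelian variety $A$ over $K$, every polarization $\lambda$ of $A$, and every prime $\ell$,*
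$$L(A,s)\equiv\frac{b(A)}{Q(\lambda)}\cdot\operatorname{Reg}_\ell(A,\lambda)\cdot z^{\operatorname{rk}_\ell A}\mod \mathbb Q_\ell((z))^{\times2}.$$
*Equivalently,*

(a) $r(A)\equiv\operatorname{rk}_\ell A \bmod 2$, *and*

(b) $L^*(A)\equiv b(A)\,Q(\lambda)^{-1}\operatorname{Reg}_\ell(A,\lambda)\bmod\mathbb Q_\ell^{\times2}$.

**Remark 1.6.** Part (a) is the theorem of Trihan and Yasuda, and part (b) is our contribution. We construct no rational points. In particular, we prove neither the parity conjecture for $\operatorname{rk}A(K)$ nor the equality $\operatorname{rk}_\ell A=r(A)$.

**Corollary 1.7.**

(a) *One positive rational number represents $\operatorname{Reg}_\ell(A,\lambda)$ for every $\ell$.*

(b) *Suppose that $A$ is the Jacobian of a curve with a $K$-point and that $r(A)=1$. For every $\ell$ there is a class $y_\ell\in S_\ell(A)\otimes\mathbb Q$, unique up to sign, with*
$$L^*(A)=q^{\chi(C,\operatorname{Lie}\mathcal A)}\cdot\prod_v c_v\cdot h_1(y_\ell,y_\ell).$$

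*Proof.* The Riemann hypothesis gives $L^*(A)>0$, so (a) follows from Theorem 1.5. In (b), Proposition 3.3 shows that $S_\ell(A)$ has rank one and that $h_1\ne0$. The order of $\text{Ш}(A)_{\rm nd}$ is a square by [PS99], so Theorem 1.5 applies again. ∎

A key input is the corresponding statement for surfaces. Its notation is explained in §3.1.

**Theorem 1.8** (Theorem 5.4). *Let $X$ be a smooth, projective, geometrically connected surface over $k$, and let $\ell$ be any prime. Equip the generalized $1$-eigenspace $M_\ell(X)$ of Frobenius on $H^2(X_{\bar k},\mathbb Q_\ell(1))$ with the negative of the intersection form. Then*
$$P_X^*\equiv-q^{\alpha(X)}\operatorname{disc}M_\ell(X)\mod\mathbb Q_\ell^{\times2}.$$

**1.9. An overview of the proof.** By a formula of Zassenhaus, the product $P_X^*\operatorname{disc}M_\ell(X)$ is essentially the spinor norm of Frobenius (§2). In a family it is therefore governed by a character of the fundamental group. Such a character can be computed at fibers where the conjectures are known, an idea used for elliptic curves in [Zyw14] and [FLR23]. The argument has four further parts.

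- In §4 we compute the character at a degeneration to a union of two surfaces, of the kind used in [LP09]. For $\ell=p$ the Newton polygon may jump there, and we control this with Clifford algebras.
- In §5 we multiply by Picard–Lefschetz reflections to remove the eigenvalue $1$ from vanishing cohomology. This produces fibers that satisfy the Tate conjecture and proves Theorem 1.8.
- In §6 we show that Theorem 1.5 is invariant under all isogenies, including inseparable ones.
- In §7 we use reflections again to find a Jacobian that differs from $A^3$ by an abelian variety satisfying BSD.

**1.10. Notation.** We write $k_n$ for the extension of $k$ of degree $n$, $\bar X$ for $X_{\bar k}$, and $F$ for the geometric Frobenius. Curves, surfaces, and threefolds are smooth, projective, and geometrically connected unless stated otherwise. A *quadratic space* is a finite-dimensional space with a nondegenerate symmetric bilinear form, and $\operatorname{disc}$ denotes its Gram determinant. The symbol $\sim$ means equality in $\mathbb Q_\ell^\times/\mathbb Q_\ell^{\times2}$. Cohomology with $\mathbb Q_p(1)$-coefficients is flat cohomology.

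## 2. Isometries of quadratic spaces

This section collects the linear algebra that we need. Throughout, $H$ is a quadratic space over $\mathbb Q_\ell$, $g$ is an isometry of $H$, and $M$ is its generalized $1$-eigenspace, which is nondegenerate.

**2.1. Derived forms.** The operator $N=\log(g|_M)$ is nilpotent and skew-adjoint. Put $H^{(i)}=\operatorname{Ker}N\cap\operatorname{Im}N^{i-1}$, so that $H^{(1)}=H^{g=1}$. The rule
$$h_i(N^{i-1}x,y):=\langle x,y\rangle$$
defines a $(-1)^{i-1}$-symmetric form on $H^{(i)}/H^{(i+1)}$.

**Lemma 2.2.** *The forms $h_i$ are nondegenerate, and*
$$\dim H^{g=1}\equiv\dim M\bmod2,\qquad \prod_i\det h_i\sim\operatorname{disc}M .$$

*Proof.* By the Jacobson–Morozov theorem, $M$ is an orthogonal sum of subspaces $M_i$ with $M_i$ free over $\mathbb Q_\ell[N]/(N^i)$. Let $x_1,\dots,x_{e_i}$ be a basis of this free module. In the basis $N^jx_\mu$, the Gram matrix of $M_i$ is block antitriangular, with antidiagonal blocks $(-1)^jh_i$ for $0\le j<i$. These signs cancel the sign of the block reversal, so $\operatorname{disc}M_i\sim(\det h_i)^i$.

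Thus $h_i$ is nondegenerate. For even $i$ it is alternating, so $e_i$ is even and $\det h_i$ is a square. Since $\dim H^{g=1}=\sum e_i$ and $\dim M=\sum ie_i$, both claims follow. ∎

Let $\theta$ be the spinor norm, normalized by $\theta(s_v)=\langle v,v\rangle$ for the reflection $s_v$. Write $\det g=(-1)^{\epsilon(g)}$, and put
$$\nu(H,g):=\operatorname{disc}M\cdot\det(1-g\mid M^\perp).$$

**Lemma 2.3.** *We have $\nu(H,g)\sim\operatorname{disc}H\cdot\theta(g)\cdot2^{\epsilon(g)}$. In particular, $g\mapsto\nu(H,g)/\nu(H,1)$ is a continuous homomorphism.*

*Proof.* The formula of Zassenhaus [Zas62], applied to $-g$, reads
$$\theta(-g)\sim\operatorname{disc}M\cdot\det\left(\tfrac{1-g}2\mid M^\perp\right).$$
Now use $\theta(-1)\sim\operatorname{disc}H$ and $\dim M^\perp\equiv\epsilon(g)\bmod 2$. ∎

**Lemma 2.4.** *If $v$ is anisotropic and not orthogonal to $H^{g=1}$, then $H^{s_vg=1}=H^{g=1}\cap v^\perp$. Its dimension is $\dim H^{g=1}-1$.*

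*Proof.* If $s_vgx=x$, then $gx-x=s_vx-x$ is a multiple of $v$. But $v\notin(H^{g=1})^\perp=\operatorname{Im}(g-1)$, so both differences vanish. ∎

## 3. Height pairings on ℓ^∞-Selmer groups

We construct the heights from intersection theory on surfaces, which treats all primes at once. Compare [Sch82] for $\ell\neq p$, and [TY14].

**3.1. Surfaces.** For a surface $X$ over $k$, let $H_\ell(X)=H^2(\bar X,\mathbb Q_\ell(1))$, equipped with the *negative* of the cup product. For $\ell=p$, this is the subspace of $H^2_{\rm crys}(\bar X/W(\bar k))[1/p]$ on which the crystalline Frobenius acts by $p$ [Ill79, II.5.5]. In all cases $H_\ell(X)$ is a quadratic space on which $F$ acts isometrically. Let $M_\ell(X)$ be its generalized $1$-eigenspace.

For $\ell\ne p$, the polynomial $P_X(T)=\det(1-TF\mid H_\ell(X))$ lies in $\mathbb Q[T]$ and is independent of $\ell$. It also equals its crystalline counterpart [KM74]. Write
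$$P_X(T)=P_X^*\,(1-T)^{r(X)}+\cdots,\qquad P_X^*\ne0 .$$
Then $\dim M_\ell(X)=r(X)$ for every $\ell$. We put
$$\nu_\ell(X):=P_X^*\operatorname{disc}M_\ell(X),\qquad\alpha(X):=\chi(X,\mathcal O_X)-1+\dim\operatorname{Pic}^0_X .$$

**3.2. Selmer groups over $K\bar k$.** Define
$$H_\ell(A):=\operatorname{Hom}\Big(\mathbb Q_\ell/\mathbb Z_\ell,\ \varinjlim_n\operatorname{Sel}_{\ell^\infty}A_{Kk_n}\Big)\otimes\mathbb Q,$$
and let $M_\ell(A)$ be the generalized $1$-eigenspace of $F$. Both are additive functors on the isogeny category.

Let $J$ be the Jacobian of a curve $Y$ over $K$, and let $X\to C$ be a regular projective model of $Y$. Let $V\subset H_\ell(X)$ be spanned by the components of the geometric fibers, and let $f$ be the class of a fiber. The Kummer sequence and the comparison of $\operatorname{Br}X$ with $\text{Ш}(J)$ [Gro68, §4] show that restriction to the generic fiber gives an isomorphism
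$$V^\perp/\mathbb Q_\ell f\ \cong\ H_\ell(J).\tag{3.2.1}$$
Thus $H_\ell(J)$ is a quadratic space. On $J(K)$ its form is the Néron–Tate height [Hri85].

The Hochschild–Serre sequence for $X$ gives $H_\ell(J)^{F=1}=S_\ell(J)\otimes\mathbb Q$. Every $A$ is an isogeny factor of a Jacobian, so $H_\ell(A)^{F=1}=S_\ell(A)\otimes\mathbb Q$ in general.

For $\ell\ne p$, we have $H_\ell(A)=H^1(\bar C,j_*V_\ell A)$, where $j$ is the inclusion of a dense open of good reduction. If $A_0$ is the $K/k$-trace of $A$, then [Sch82]
$$L(A,s)=\frac{\det(1-q^{1-s}F\mid H_\ell(A))}{\det(1-q^{1-s}F\mid V_\ell A_0)\det(1-q^{2-s}F\mid V_\ell A_0)}.\tag{3.2.2}$$
At $s=1$ the denominator equals $\#A_0(k)^2\,q^{-\dim A_0}$.

**Proposition 3.3.** *Let $\ell$ be any prime.*

(a) *The forms (3.2.1) extend uniquely to $F$-invariant perfect pairings $H_\ell(A)\times H_\ell(A^\vee)\to\mathbb Q_\ell$ for which dual homomorphisms are adjoint. These pairings are unchanged by constant extension. For a polarization $\lambda$, the form $\langle x,\lambda y\rangle$ is symmetric and extends the Néron–Tate height.*

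(b) *For $u\in\operatorname{End}(A)\otimes\mathbb Q$, the characteristic polynomial of $u$ on $M_\ell(A)$ lies in $\mathbb Q[T]$ and is independent of $\ell$. In particular, $\dim M_\ell(A)=r(A)$.*

*Proof.* By Bertini's theorem, a homomorphism between the Jacobians of $Y$ and $Y'$ is a rational combination of those induced by smooth very ample curves in $Y\times Y'$. Such a curve has a regular model with morphisms $\pi,\pi'$ to $X,X'$. Under (3.2.1), the induced homomorphism acts by $\pi'_*\pi^*$, and its dual acts by $\pi_*\pi'^*$. (For the Gysin maps when $\ell=p$, see [Gros85].) These two maps are adjoint by the projection formula.

For general $A$, choose $i\colon A\to J$ and $i'\colon J\to A$ in the isogeny category with $i'i=1$, and set $\langle x,y\rangle=\langle ix,i'^\vee y\rangle_J$. Adjointness for Jacobians shows that this is independent of the choices. The properties in (a) are then inherited from Jacobians.

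For (b), it suffices to treat traces, and hence to treat $A=J$. The space $H_\ell(J)$ is the orthogonal complement of $V$ and one ample class. It is therefore cut out of $H_\ell(X)$ by an algebraic correspondence with rational coefficients. The projector onto $M_\ell(X)$ is a polynomial in $F$ with rational coefficients. So $\operatorname{tr}(u\mid M_\ell(J))$ is the trace of one algebraic correspondence on étale or crystalline $H^2$. This trace is rational and independent of the cohomology theory by [KM74, Thm. 2]. The last assertion follows from (3.2.2). ∎

The forms $h_i$ of §1.4 are, by definition, the derived forms of $F$ on $(H_\ell(A),\langle\cdot,\lambda\,\cdot\rangle)$. Lemma 2.2 now gives Theorem 1.5 (a), as in [TY14]. It also gives
$$\operatorname{Reg}_\ell(A,\lambda)\sim\operatorname{disc}M_\ell(A).\tag{3.3.1}$$

## 4. The leading term in families of surfaces

We show that $\nu_\ell$ varies by a character in smooth families, and we compute that character at a degeneration. For $\ell=p$ this requires a specialization result for isocrystals, with which we begin.

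**4.1. Orthogonal isocrystals.** Let $\Omega$ be the completed algebraic closure of $k((t))$. Let $R$ be either $\mathcal O_\Omega$ or an algebraically closed field containing $\bar k$. Put $\mathbb B=W(R)[1/p]$, with Frobenius $\sigma$. Let $\tau$ be an automorphism of $R$ that induces $\sigma^{-n}$ on $\bar k$.

An *orthogonal $\tau$-isocrystal* is a finite free $\mathbb B$-module $\mathcal E$ with a perfect symmetric form and two commuting bijections $\varphi,\tau$. They are required to be semilinear isometries over $\sigma$ and $\tau$, respectively.

If $R$ is a field, the slope decomposition reads
$$\mathcal E=(H\otimes\mathbb B)\perp(\mathcal E_-\oplus\mathcal E_+),\qquad H=\mathcal E^{\varphi=1}.$$
The parts $\mathcal E_-$ and $\mathcal E_+$ of negative and positive slope are totally isotropic and dual to each other. Let $m$ be their rank. Choose a basis $e$ of $\det\mathcal E_-$ with $\varphi e=p^ve$. Then $\tau e=\chi e$ for some $\chi\in\mathbb Q_p^\times$, and we put
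$$\Psi(\mathcal E):=\nu(H,\tau)\cdot(-1)^mp^{nv}\chi\ \in\ \mathbb Q_p^\times/\mathbb Q_p^{\times2}.$$

Suppose that $R=\bar k$. The linear map $F=\varphi^n\tau$ agrees with $\tau$ on $H$ and has determinant $p^{nv}\chi$ on $\mathcal E_-$. Moreover, $\det(1-F\mid\mathcal E_-)\in\mathbb Q_p^\times$ and
$$\det(1-F\mid\mathcal E_+)=\det(1-F\mid\mathcal E_-)/\det(-F\mid\mathcal E_-).$$
Hence, if $M\subset H$ is the generalized $1$-eigenspace,
$$\Psi(\mathcal E)\sim\operatorname{disc}M\cdot\det\big(1-F\mid\mathcal E/(M\otimes\mathbb B)\big).\tag{4.1.1}$$

**Proposition 4.2.** *For an orthogonal $\tau$-isocrystal $\mathcal E$ over $\mathcal O_\Omega$, we have $\Psi(\mathcal E_\Omega)\sim\Psi(\mathcal E_{\bar k})$.*

*Proof.* We use two facts, valid for $R=\mathcal O_\Omega$, $\Omega$, and $\bar k$.

- We have $\mathbb B^{\sigma=1}=\mathbb Q_p$, and every unit of $\mathbb B$ has the form $p^\kappa\sigma(u)/u$ with $u\in\mathbb B^\times$. This follows by successive approximation.
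- Projective $\mathbb B$-modules of finite rank are free, and Azumaya $\mathbb B$-algebras are matrix algebras. For fields this is classical. For $\mathcal O_\Omega$ it follows from the theorem of Anschütz [Ans22] that torsors over $W(\mathcal O_\Omega)[1/p]$ under connected reductive $\mathbb Q_p$-groups are trivial.

*A reduction.* Since $\det\mathcal E$ is self-dual, it has a $\varphi$-invariant basis. Let $d\in\mathbb Q_p^\times$ be its norm. The map $\tau$ multiplies this basis by a sign. After base change to either field, $d\sim(-1)^m\operatorname{disc}H$, and the sign is $\det(\tau\mid H)$.

Adding a constant object $(\mathbb B,\sigma,\pm\tau)$ changes both sides of the assertion by the same factor. We may therefore assume that the rank is even and that the sign is $+1$. Over either field, Lemma 2.3 then gives
$$\Psi(\mathcal E)\sim d\cdot\theta(\tau\mid H)\,p^{nv}\chi .$$
It suffices to construct an invariant $\Theta(\mathcal E)$ over all three rings that is compatible with base change and equals $\theta(\tau\mid H)p^{nv}\chi$ over a field.

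*The invariant.* The Clifford algebra of $\mathcal E$, defined by $x^2=\langle x,x\rangle$, is Azumaya. Write it as $\operatorname{End}(\mathbb S)$ with $\mathbb S$ free. By the Skolem–Noether theorem, the following exist and are unique up to units:

- a perfect bilinear form $[\ ,\ ]$ on $\mathbb S$ for which the elements of $\mathcal E$ are self-adjoint;
- semilinear bijections $\tilde\varphi,\tilde\tau$ of $\mathbb S$ that induce $\varphi,\tau$ on $\mathcal E$ by conjugation.

By uniqueness, there are units $\beta,\eta,c$ such that
$$[\tilde\varphi x,\tilde\varphi y]=\beta\,\sigma[x,y],\qquad[\tilde\tau x,\tilde\tau y]=\eta\,\tau[x,y],\qquad\tilde\varphi\tilde\tau=c\,\tilde\tau\tilde\varphi .$$
Comparing multipliers gives $\beta\sigma(\eta)=c^2\eta\,\tau(\beta)$. In particular, $c$ has $p$-adic valuation $0$. Write $\beta=p^\kappa\sigma(u)/u$ and $c=\sigma(w)/w$. The same relation shows that
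$$\Theta(\mathcal E):=p^{n\kappa}\,\frac{\eta\,u}{\tau(u)\,w^2}$$
is fixed by $\sigma$, so it lies in $\mathbb Q_p^\times$.

Its square class is independent of the choices. Indeed, $u$ and $w$ are unique up to $\mathbb Q_p^\times$, and the other choices have the following effects.

- Scaling the form by $y$ replaces $(\eta,u)$ by $(\eta y/\tau(y),\,u/y)$.
- Scaling $\tilde\varphi$ by $p^j\sigma(y)/y$ replaces $(\kappa,u,w)$ by $(\kappa+2j,\,uy^2,\,wy/\tau(y))$.
- Scaling $\tilde\tau$ by $y$ replaces $(\eta,w)$ by $(y^2\eta,\,yw)$.

The construction commutes with the base changes from $\mathcal O_\Omega$ to $\Omega$ and to $\bar k$.

*Its value over a field.* Let $\mathbb S_0$ be a simple module for the Clifford algebra of $H\otimes W(\bar k)[1/p]$. Choose a $\sigma$-linear bijection $\varphi_0$ of $\mathbb S_0$ that commutes with $H$. Choose a form on $\mathbb S_0$ for which each $x\in H$ has adjoint $(-1)^mx$. After rescaling this form, the multiplier of $\varphi_0$ is a power $p^{\kappa_0}$.

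Take $\mathbb S=\mathbb S_0\otimes\bigwedge\mathcal E_-$. Here $x\in H$ acts by $x\otimes(-1)^{\deg}$, the space $\mathcal E_-$ acts by exterior multiplication, and $\mathcal E_+$ acts by twice the contraction. Pair $\omega,\omega'\in\bigwedge\mathcal E_-$ by taking the coefficient of $e$ in $\omega^{\rm rev}\wedge\omega'$, where $\rm rev$ reverses the order of the factors. The tensor product of the two forms is a valid choice of $[\ ,\ ]$.

Write $\tau|_H=s_{v_1}\cdots s_{v_{2j}}$, and take
$$\tilde\varphi=\varphi_0\otimes{\textstyle\bigwedge}\varphi,\qquad\tilde\tau=(v_1\cdots v_{2j}\,\varphi_0^{-n})\otimes{\textstyle\bigwedge}\tau .$$
Then $c=1$, $\beta=p^{\kappa_0+v}$, and $\eta=\prod_i\langle v_i,v_i\rangle\cdot p^{-n\kappa_0}\chi$. With $u=w=1$, we get $\Theta(\mathcal E)\sim\theta(\tau\mid H)p^{nv}\chi$. ∎

**4.3. Smooth families.** Let $(X_x)_{x\in U}$ be a smooth projective family of surfaces over a smooth, geometrically connected $k$-scheme $U$. Let $\mathcal W(U)$ be the Weil group of $U$, in which the Frobenius $F_x$ at a closed point has degree $\deg x$. After shrinking $U$, there is a function $\Psi\colon\mathcal W(U)\to\mathbb Q_\ell^\times/\mathbb Q_\ell^{\times2}$ such that
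$$\Psi/\Psi(1)\text{ is a continuous homomorphism},\qquad\Psi(F_x)\sim\nu_\ell(X_x).\tag{4.3.1}$$
Here $X_x$ is regarded as a surface over $k(x)$.

For $\ell\ne p$, put $\Psi(\gamma)=\nu(H,\gamma)$, where $H$ is the monodromy representation on $H^2(\mathbb Q_\ell(1))$. Then (4.3.1) follows from Lemma 2.3.

For $\ell=p$, shrink $U$ until the relative crystalline $H^2(1)$ has constant Newton polygon. It then has a slope filtration. Its slope $0$ part, and the determinant of its negative part twisted to slope $0$, correspond to continuous representations $H$ and $\chi$ of $\pi_1(U)$ [Ked22, §§3–4]. With $m$ and $v$ as in §4.1, put
$$\Psi(\gamma)=\nu(H,\gamma)\,(-1)^mq^{v\deg\gamma}\chi(\gamma).$$
Now (4.3.1) follows from Lemma 2.3 and (4.1.1).

**Proposition 4.4.** *Suppose that the pullback of the family along a $k$-morphism $\operatorname{Spec}k((t))\to U$ has a regular projective model over $k[[t]]$. Suppose that its special fiber is reduced and is the union of two surfaces $X_1,X_2$ meeting transversally in a curve $\Gamma$. Let $2d$ be the dimension of*
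$$\operatorname{Coker}\big(H^1(\bar X_1)\oplus H^1(\bar X_2)\to H^1(\bar\Gamma)\big).$$
*For every $\gamma$ of degree $1$ in the Weil group of $k((t))$,*
$$\Psi(\gamma)\sim-q^d\,\nu_\ell(X_1)\,\nu_\ell(X_2).$$
*For $\ell\ne p$, the eigenvalue $1$ of $\gamma$ on $H$ has multiplicity $r(X_1)+r(X_2)-2$.*

*Proof.* First let $\ell\ne p$. The weight spectral sequence [RZ82] gives a filtration $\mathrm{Fil}_1\subset\mathrm{Fil}_2\subset H$, on whose graded pieces $\gamma$ acts as Frobenius. The space $\mathrm{Fil}_1$ is the displayed cokernel, twisted by $1$. The space $\mathrm{Fil}_2$ is the image of the cohomology of the special fiber, and
$$\mathrm{Fil}_2/\mathrm{Fil}_1=\xi^\perp/\langle\xi\rangle,\qquad\xi=([\Gamma],-[\Gamma])\in H_\ell(X_1)\oplus H_\ell(X_2).$$
The class $\xi$ is nonzero, isotropic, and fixed by $F$.

Weights show that $\mathrm{Fil}_2=\mathrm{Fil}_1^\perp$. Specialization respects cup products, so the form on $\mathrm{Fil}_2/\mathrm{Fil}_1$ is induced from the two surfaces. The eigenvalue $1$ occurs only in this middle piece. Its generalized eigenspace therefore has the stated dimension, and has discriminant $-\operatorname{disc}M_\ell(X_1)\operatorname{disc}M_\ell(X_2)$.

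The other eigenvalues of the middle piece contribute $P_{X_1}^*P_{X_2}^*$ to $\nu(H,\gamma)$. The two outer pieces are dual, so they contribute $\det(-F\mid\mathrm{Fil}_1)$ modulo squares. This determinant is $q^{-d}$, because $\mathrm{Fil}_1$ is the twisted $H^1$ of an abelian variety of dimension $d$.

Now let $\ell=p$. Take the log-crystalline $H^2(1)$ of the model relative to $W(k)[[t]]$, with $\sigma(t)=t^p$, and invert $p$. The result is a finite free Frobenius module whose formation commutes with base change. Its fiber at $t=0$ is the Hyodo–Kato cohomology of the special fiber ([HK94], [CT14, §3]). The cup product on it is perfect: its determinant is nonzero and is a unit multiple of its own $\sigma$-image, so it is a unit by Weierstrass preparation.

Base change along $t\mapsto[t]$ gives an orthogonal $\gamma$-isocrystal $\mathcal E$ over $\mathcal O_\Omega$ with $\Psi(\mathcal E_\Omega)=\Psi(\gamma)$. By Proposition 4.2 and (4.1.1), we may compute $\Psi(\gamma)$ from Frobenius on Hyodo–Kato cohomology. The latter has the same weight filtration, with crystalline cohomology of the strata and rigid cohomology of the special fiber ([Mok93], [Nak05], [CT14]). The preceding calculation applies to it unchanged. ∎

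## 5. The Artin–Tate formula modulo squares

We prove Theorem 1.8 by comparing a degenerate member of a linear system with a member that satisfies the Tate conjecture. Vanishing cohomology is taken with coefficients in $\mathbb Q_{\ell'}$, for a fixed prime $\ell'\ne p$.

**5.1. Lefschetz systems.** Call a very ample divisor $L$ on a threefold $Z$ *Lefschetz* if a general pencil in $|L|$ is a Lefschetz pencil. For a smooth member $X$, there is then an orthogonal decomposition in geometric cohomology
$$H^2(X)(1)=H^2(Z)(1)\perp\mathrm{Van}.$$
Either $\mathrm{Van}=0$, or it is spanned by the geometric monodromy orbit of one vanishing cycle $\delta$. In the latter case $\delta$ is anisotropic, and $s_\delta$ belongs to the geometric monodromy group. These facts hold in every characteristic ([SGA7, XVII–XVIII], [Del80, §§4.2–4.3]).

**Lemma 5.2.** *Let $Z'\to Z$ be the blowup of a threefold along the empty set, a point, or a smooth curve, with exceptional divisor $E$. Let $L$ and $D$ be divisors on $Z$, with $L$ ample. Then $nL+D-E$ is Lefschetz on $Z'$ for large $n$.*

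*Proof.* Work over an algebraic closure, and fix $x\in Z'\smallsetminus E$. For large $n$, the divisor $nL+D-E$ is very ample on $Z'$, and $nL+D-E-2E_x$ is very ample on the blowup of $Z'$ at $x$. A general member of the second system is smooth and meets the exceptional plane $E_x$ in a smooth conic. It gives a hyperplane section of $Z'$ whose only singularity is an ordinary double point.

Such hyperplanes form an open subset of the irreducible dual variety [SGA7, XVII, §3]. The other tangent hyperplanes thus have codimension at least $2$, and a general pencil avoids them. ∎

**Lemma 5.3.** *Let $L$ be Lefschetz on a threefold over $k$, and let $U\subset|L|$ be a dense open of smooth members. Let $\rho$ be a continuous homomorphism from $\mathcal W(U)$ to a finite abelian group killed by $2$. Fix $\gamma\in\mathcal W(U)$ of degree $1$ and an integer $e\ge1$.*

*There is a closed point $x\in U$ with $\deg x\equiv1\bmod e$ such that $1$ is not an eigenvalue of $F_x$ on $\mathrm{Van}$. If $\dim\mathrm{Van}^{\gamma=1}$ is even, we may also require $\rho(F_x)=\rho(\gamma)$.*

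*Proof.* If $\mathrm{Van}\neq0$, choose an element of $\pi_1(\bar U)$ that acts as $s_\delta$. Its conjugates have the same value of $\rho$, and they act as reflections in vectors spanning $\mathrm{Van}$. By Lemma 2.4, multiplying $\gamma$ by exactly $\dim\mathrm{Van}^{\gamma=1}$ suitable conjugates gives an element $\gamma'$ of degree $1$ with no fixed vector. If this number is even, then $\rho(\gamma')=\rho(\gamma)$.

The required conditions thus define a nonempty open subset of $\pi_1(U)$ that is stable under conjugation. It contains a Frobenius element by the Chebotarev theorem. ∎

**Theorem 5.4.** *For every surface $X$ over $k$ and every prime $\ell$, we have $\nu_\ell(X)\sim-q^{\alpha(X)}$.*

*Proof.* Let $\Delta(X)$ be the square class of $-q^{\alpha(X)}\nu_\ell(X)$. We begin with three observations.

(i) *An odd degree extension of $k$ does not change $\Delta(X)$.* This is (4.3.1) for $U=\operatorname{Spec}k$.

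(ii) *The class $\Delta(X)$ is a birational invariant.* Blowing up a closed point of degree $n$ multiplies both $P_X^*$ and $\operatorname{disc}M_\ell(X)$ by $n$.

(iii) *If $M_{\ell'}(X)$ is spanned by divisors, then $\Delta(X)=1$.* In this case $M_\ell(X)=\operatorname{NS}(X)\otimes\mathbb Q_\ell$ for every $\ell$, by dimension. Milne's theorem ([Mil75], [Mil86]) says that $\operatorname{Br}X$ is finite and
$$P_X^*=\frac{\#\operatorname{Br}X\cdot|\operatorname{disc}\operatorname{NS}(X)|}{q^{\alpha(X)}\,(\#\operatorname{NS}(X)_{\rm tors})^2}.$$
The order of $\operatorname{Br}X$ is a square by [LLR05]. With our sign convention, the discriminant is negative by the Hodge index theorem.

*The ambient threefold.* Since $k$ is perfect, $X$ is birational to a hypersurface in $\mathbb P^3$. By embedded resolution [CJS20] and (ii), we may assume that $X$ lies in a threefold $Z$ obtained from $\mathbb P^3$ by blowing up smooth centers. After an odd degree extension and one more blowup, $Z$ also contains a copy of $\mathbb P^2$. We have $H^1(\bar Z)=0$, and $H^2(\bar Z)(1)$ is spanned by divisors.

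After another odd degree extension, choose a very ample surface $X_2\subset Z$ transversal to both $X$ and $\mathbb P^2$. Take it so ample that, for $X_1\in\{X,\mathbb P^2\}$, the divisor $L=X_1+X_2$ is Lefschetz (Lemma 5.2) and separates subschemes of length $4$. We will prove $\Delta(X_1)=\Delta(X_2)$ for both choices of $X_1$. This suffices, because $\Delta(\mathbb P^2)=1$.

*The degeneration.* Put $\Gamma=X_1\cap X_2$. Let $U\subset|L|$ be a dense open on which §4.3 applies and whose members are transversal to $\Gamma$. For $s\in U$, let $\Sigma_s$ be the zero scheme of $s$ on $\Gamma$.

Since $L$ separates subschemes of length $4$, some section has one double zero on $\bar\Gamma$ and all its other zeros simple. The geometric monodromy of $\Sigma_s$ therefore contains a transposition. By the Chebotarev theorem, we can choose $s$ of odd degree so that the number $\#\Sigma_s$ of closed points over $k(s)$ has any prescribed parity. We fix this parity below, and replace $k$ by $k(s)$.

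Let $s_i$ be an equation of $X_i$, and consider the family
$$\{s_1s_2=ts\}\subset Z_{k[[t]]}.$$
Its generic fiber is a $k((t))$-point of $U$. Its total space is regular except at $\Sigma_s$, where it has local equation $x_1x_2=tx_3$. Blow up $X_1\times\{0\}$. The charts $x_1=ty$ and $t=x_1y$ show that the result is a model as in Proposition 4.4, with components $\operatorname{Bl}_{\Sigma_s}X_1$ and $X_2$.

By the weak Lefschetz theorem, $H^1(\bar X_2)=0$ and $H^1(\bar X_1)$ injects into $H^1(\bar\Gamma)$. Hence, for $\gamma$ as in Proposition 4.4,
$$\Psi(\gamma)\sim-q^d\nu_\ell(X_1)\nu_\ell(X_2),\qquad d=g(\Gamma)-\dim\operatorname{Pic}^0_{X_1}.\tag{5.4.1}$$
The eigenvalue $1$ of $\gamma$ on $\mathrm{Van}$ has multiplicity
$$r(X_1)+r(X_2)-2-\operatorname{rk}\operatorname{NS}(Z)+\#\Sigma_s .$$
An odd degree extension does not change the parities of $r(X_1)$, $r(X_2)$, and $\operatorname{rk}\operatorname{NS}(Z)$. We may thus choose $s$ so that this multiplicity is even. Then $\dim\mathrm{Van}^{\gamma=1}$ is even by Lemma 2.2.

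*The comparison.* Apply Lemma 5.3 with $\rho=\Psi/\Psi(1)$ and $e=2$. We obtain a point $x$ of odd degree such that $\Psi(F_x)=\Psi(\gamma)$ and $M_{\ell'}(X_x)$ comes from $Z$. By (iii),
$$\Psi(\gamma)\sim-q^{\alpha(X_x)}.$$
Finally, $H^1(\bar X_x)=0$ and $\chi(\mathcal O_{X_x})=\chi(\mathcal O_{X_1})+\chi(\mathcal O_{X_2})-\chi(\mathcal O_\Gamma)$. So $\alpha(X_x)=\alpha(X_1)+\alpha(X_2)+d$, and (5.4.1) gives $\Delta(X_1)=\Delta(X_2)$. ∎

## 6. Isogeny invariance

For isogenies of degree prime to $p$, the next result is the Selmer group form of the theorem of Cassels and Tate; compare [DD10, Thm. 4.3]. We obtain it for all isogenies by twisting to analytic rank zero. It removes the degree restriction in [Čes18, Lem. 2.1], as requested in [Čes18, Rem. 2.3].

**Proposition 6.1.** *For every isogeny $\phi\colon A\to A'$ over $K$, we have an equality of formal products*
$$b(A)\,Q(\phi)=b(A')\,Q(\phi^\vee).$$

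*Proof.* Let $\mathcal A^0$ be the identity component of $\mathcal A$, and let $\Phi_v$ be the component groups. Global duality gives the following functorial description of étale cohomology ([KT03, §2.5], [Suz20]). There is an exact sequence
$$0\to H^0(C,\mathcal A^0)\to A(K)\to\bigoplus_v\Phi_v(k(v))\to H^1(C,\mathcal A^0)\to\text{Ш}(A)\to0 .$$
The group $H^2(C,\mathcal A^0)$ is Pontryagin dual to $\varprojlim_n\operatorname{Sel}_nA^\vee$, which is an extension of $\prod_\ell S_\ell(A^\vee)$ by $A^\vee(K)_{\rm tors}$. The higher groups vanish.

Let $\mathcal C$ be the cone of $\mathcal A^0\to\mathcal A'^0$ on the étale site of $C$. Its cohomology sheaves have bounded exponent, and the groups $H^i(C,\mathcal C)$ are finite. Take the alternating product of the ratios $\#\operatorname{Coker}/\#\operatorname{Ker}$ for the maps induced by $\phi$ on the groups above. This gives
$$\prod_i\big(\#H^i(C,\mathcal C)\big)^{(-1)^i}=q^{\chi(\operatorname{Lie}\mathcal A')-\chi(\operatorname{Lie}\mathcal A)}\cdot\frac{b(A)\,Q(\phi)}{b(A')\,Q(\phi^\vee)}.\tag{6.1.1}$$

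Fix a prime $\ell$, and let $k_\infty/k$ be the $\mathbb Z_\ell$-extension, with group $G$. Let a generator of $G$ act on $\Lambda=\mathbb Z[\zeta]$ by a root of unity $\zeta$ of order $\ell^m$. For large $m$, (3.2.2) shows that the twist $A\otimes\Lambda$ has analytic rank $0$. By [KT03], BSD holds for $A\otimes\Lambda$ and $A'\otimes\Lambda$. So the last factor in (6.1.1) equals $1$ for $\phi\otimes\Lambda$.

The twist is unramified. It therefore replaces $\mathcal C$ by $\mathcal C\otimes\Lambda$ and multiplies the exponent of $q$ by $\operatorname{rk}\Lambda$. It remains to show that it raises the $\ell$-part of the left side of (6.1.1) to the power $\operatorname{rk}\Lambda$.

Put $I^i=H^i(C_{k_\infty},\mathcal C)[\ell^\infty]$. These modules are killed by some $\ell^j$. By the Hochschild–Serre sequence, their $G$-invariants are finite, and vanish for almost all $i$. By Nakayama's lemma, the $I^i$ are cofinitely generated over $(\mathbb Z/\ell^j)[[G]]$, and almost all are zero.

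For such modules, $e(I)=\#H^0(G,I)/\#H^1(G,I)$ is defined and multiplicative in exact sequences. The $\ell$-part in question is $\prod_ie(I^i)^{(-1)^i}$. Thus we only need the equality $e(I\otimes\Lambda)=e(I)^{\operatorname{rk}\Lambda}$. By dévissage we may assume $\ell I=0$. The equality then holds because $\Lambda/\ell$ is a successive extension of trivial $G$-modules. ∎

Define the *defect*
$$D_\ell(A):=L^*(A)\,b(A)\,Q(\lambda)\operatorname{Reg}_\ell(A,\lambda)\ \in\ \mathbb Q_\ell^\times/\mathbb Q_\ell^{\times2}.$$
Theorem 1.5 (b) asserts that $D_\ell(A)=1$.

**Proposition 6.2.**

(a) *The defect is independent of $\lambda$, invariant under isogeny, and multiplicative in products.*

(b) *If $M_{\ell'}(A)$ is spanned by $A(K)$ for one prime $\ell'$, then $D_\ell(A)=1$ for every $\ell$.*

(c) *There is an even integer $e$ such that $D_\ell(A_{Kk_n})=D_\ell(A)$ whenever $n\equiv1\bmod e$.*

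*Proof.* (a) A second polarization has the form $\lambda u$, where $u\in\operatorname{End}(A)\otimes\mathbb Q$ has positive real eigenvalues. By Proposition 3.3 (b), $d=\det(u\mid M_\ell(A))$ is a positive rational number independent of $\ell$. By (3.3.1), changing the polarization multiplies $\operatorname{Reg}_\ell$ by $d$.

On the other hand, it replaces $h_i(x,y)$ by $h_i(x,uy)$, so it multiplies $\operatorname{Reg}_\ell$ by $d_\ell=\det(u\mid S_\ell(A)\otimes\mathbb Q)$. Hence $d_\ell\sim d$ for every $\ell$. It follows that
$$Q(\lambda u)/Q(\lambda)=\prod_\ell\ell^{\operatorname{ord}_\ell d_\ell}$$
equals $d$ modulo rational squares. This proves independence of $\lambda$.

Given an isogeny $\phi\colon A\to A'$ and a polarization $\lambda'$ of $A'$, take $\lambda=\phi^\vee\lambda'\phi$. The $L$-functions and the regulators agree, and Proposition 6.1 gives
$$b(A)\,Q(\lambda)=b(A')\,Q(\lambda')\,Q(\phi^\vee)^2 .$$
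Multiplicativity follows by using product polarizations.

(b) The hypothesis makes $\text{Ш}(A)[\ell'^\infty]$ finite, so BSD holds by [KT03]. By dimension, $M_\ell(A)=A(K)\otimes\mathbb Q_\ell$. Thus $\operatorname{Reg}_\ell(A,\lambda)\sim Q(\lambda)\operatorname{Reg}(A)$, and the defect is trivial.

(c) Put $A'=A_{Kk_n}$, and let $\tilde A$ be its Weil restriction to $K$, with the induced polarization. Then $\tilde A$ and $A'$ have the same $L$-function and the same invariants $b$ and $Q$. Their variables $z$ are different, so $L^*(\tilde A)=n^rL^*(A')$, where $r=r(A')$.

There is an orthogonal decomposition $H_\ell(\tilde A)=\bigoplus_{i<n}F^iH_\ell(A')$. Let $u$ be the unipotent $n$-th root of $F^n$ on $M_\ell(A')$. The map $x\mapsto\sum_{i<n}F^iu^{-i}x$ is an isomorphism $M_\ell(A')\to M_\ell(\tilde A)$ that multiplies the form by $n$. So the regulator is also multiplied by $n^r$, and $D_\ell(\tilde A)=D_\ell(A')$.

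Up to isogeny, $\tilde A=A\times A''$. Take $e$ even and divisible by the orders of all roots of unity among the eigenvalues of $F$ in the numerator of (3.2.2). For $n\equiv1\bmod e$, we have $r(A'')=0$. Now apply (a) and (b). ∎

## 7. The proof of Theorem 1.5

We first translate Theorem 5.4 into a statement about Jacobians, and then reduce the general case to it.

**Proposition 7.1.** *If $J$ is the Jacobian of a curve over $K$ with a $K$-point, then $D_\ell(J)=1$.*

*Proof.* Let $\pi\colon X\to C$ be a regular projective model of the curve. It has a section. Let $\Lambda$ be the lattice generated by the components of geometric fibers that miss the section. Then $H_\ell(X)$ is the orthogonal sum of three pieces: $H_\ell(J)$, $\Lambda\otimes\mathbb Q_\ell$, and the plane spanned by the section and a fiber. The plane has discriminant $-1$.

By [BLR90, §9.6], $\Lambda^\vee/\Lambda$ is the sum of the geometric component groups. Since $\Lambda$ is a permutation module, $H^1(k,\Lambda)=0$. Therefore
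$$[(\Lambda^\vee)^{F=1}:\Lambda^{F=1}]=\prod_vc_v .$$
Let $o$ be the product of the lengths of the $F$-orbits on the given basis of $\Lambda$. Pairing the orbit sums of this basis with those of the dual basis shows that $(\Lambda^\vee)^{F=1}$ has index $o$ in $(\Lambda^{F=1})^\vee$. Thus $\operatorname{disc}\Lambda^{F=1}=o\prod_vc_v$. The determinant of $1-F$ on the complement of the invariants is also $o$. Hence $\nu(\Lambda\otimes\mathbb Q_\ell,F)\sim\prod_vc_v$.

Let $J_0$ be the $K/k$-trace of $J$. From (3.2.2) and (3.3.1) we obtain
$$\nu_\ell(X)\sim-\prod_vc_v\cdot q^{\dim J_0}\cdot L^*(J)\operatorname{Reg}_\ell(J),$$
where the regulator is taken for the principal polarization.

Because $\pi$ has a section, $\operatorname{Pic}^0_{X/C}$ is the identity component of the Néron model $\mathcal J$ [BLR90, §9.5]. So $\operatorname{Lie}\mathcal J=R^1\pi_*\mathcal O_X$. Since also $\dim\operatorname{Pic}^0_X=g(C)+\dim J_0$, we have
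$$\alpha(X)=\dim J_0-\chi(C,\operatorname{Lie}\mathcal J).$$
Theorem 5.4 now gives
$$L^*(J)\operatorname{Reg}_\ell(J)\sim q^{\chi(C,\operatorname{Lie}\mathcal J)}\prod_vc_v .$$

Since the curve has a $K$-point, the Cassels–Tate pairing on $J$ is alternating. Every primary part of $\text{Ш}(J)_{\rm nd}$ thus has square order ([PS99]; see also [Čes18, §3]). The right side of the last display is therefore the class of $b(J)$. ∎

**Proposition 7.2.** *Suppose that $\dim A\ge3$. Let $e$ be an even integer, and let $\ell\ne p$. There is an $n\equiv1\bmod e$ with the following property. Over $K'=Kk_n$, some curve with a $K'$-point has Jacobian isogenous to $A_{K'}\times B$, where $M_\ell(B)$ is spanned by $B(K')$.*

*Proof.* *A surface over $K$.* Choose a smooth complete intersection $T\subset A^\vee$ of dimension $3$ through the origin. Blow up the origin, and take a Lefschetz system as in Lemma 5.2. Denote its vanishing cohomology by $\mathrm{Van}_T$.

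By the Hilbert irreducibility theorem for $\ell$-adic representations [Ser97, §10.6], the system has a smooth member $Z_K$ over $K$ such that $\operatorname{Gal}(K^s/K)$ acts on $\mathrm{Van}_T$ through the full monodromy group. This member meets the exceptional plane in a line, so it has a $K$-point.

For odd $n$, the image of $\operatorname{Gal}(K^s/Kk_n)$ is normal of odd index in the monodromy group. It therefore contains all the reflections of §5.1, and so has no nonzero invariants in $\mathrm{Van}_T$.

*A threefold over $k$.* Cossart and Piltant [CP08] proved that quasi-projective threefolds over $k$ admit projective resolutions that are isomorphisms over the regular locus. Hence $Z_K$ is the generic fiber of a threefold $Z\to C$. The $K$-point extends to a section. Let $Z'$ be the blowup of $Z$ along this section. The weak Lefschetz theorem gives
$$H^1(Z'_{\bar K},\mathbb Q_\ell(1))=V_\ell A,\qquad H^2(Z'_{\bar K},\mathbb Q_\ell(1))=H^2(A^\vee_{\bar K},\mathbb Q_\ell(1))\oplus\mathbb Q_\ell^2\oplus\mathrm{Van}_T,$$
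where $\mathbb Q_\ell^2$ is spanned by divisor classes.

By the theorem of Zarhin and Mori [MB85, Ch. XII], the first summand of $H^2$ is a semisimple Galois representation over each $Kk_n$, and its invariants are spanned by divisors. Together with the preceding step, this gives the following for odd $n$.

$(*)$ On the $\operatorname{Gal}(K^s/K\bar k)$-invariants of $H^2(Z'_{\bar K},\mathbb Q_\ell(1))$, the generalized $1$-eigenspace of $F^n$ is spanned by divisors defined over $Kk_n$.

*The curve.* Take a Lefschetz system on $Z'$ as in Lemma 5.2. Its members transversal to a fixed smooth fiber of $Z'\to C$ have smooth generic fiber. Among these, Lemma 5.3 gives a smooth member $X$ over some $k_n$ with $n\equiv1\bmod e$, such that $M_\ell(X)$ comes from $H^2(\bar Z',\mathbb Q_\ell(1))$.

Let $Y$ be the generic fiber of $X$ over $K'=Kk_n$. It is an ample curve on $Z'_{K'}$. It has degree $1$ on the last exceptional line, so it has a $K'$-point. Let $J$ be its Jacobian. By the weak Lefschetz theorem, the pullback $A_{K'}=\operatorname{Pic}^0(A^\vee_{K'})\to J$ has finite kernel. Let $B$ be its cokernel.

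Let $y\in M_\ell(J)$. By (3.2.1) and the choice of $X$, it is represented by the restriction of a class $\tilde y$ in the generalized $1$-eigenspace of $F^n$ on $H^2(\bar Z',\mathbb Q_\ell(1))$. By $(*)$, there is a $\mathbb Q_\ell$-divisor $D$ on $Z'_{k_n}$ such that $\tilde y-[D]$ vanishes on the geometric generic fiber.

Choose a dense affine open $C_0\subset C$ over which $Z'$ and $X$ are smooth. By the Leray spectral sequence, $\tilde y-[D]$ defines a class in $H^1(\bar C_0,V_\ell A)$. The divisor $D|_Y$ has degree $0$, so it defines an element $P\in J(K')\otimes\mathbb Q_\ell$. Restricting to $X$ shows that
$$y-P\in\operatorname{Im}\big(H^1(\bar C_0,V_\ell A)\to H^1(\bar C_0,V_\ell J)\big).$$
Thus $y$ and $P$ have the same image in $H_\ell(B)\subset H^1(\bar C_0,V_\ell B)$. The map $M_\ell(J)\to M_\ell(B)$ is surjective, so $M_\ell(B)$ is spanned by $B(K')$. ∎

**7.3. Proof of Theorem 1.5.** Part (a) was obtained in §3. For (b), we may assume that $A\ne0$. Since $D_\ell(A^3)=D_\ell(A)^3=D_\ell(A)$, we may assume that $\dim A\ge3$.

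Choose $e$ as in Proposition 6.2 (c). Apply Proposition 7.2, with an auxiliary prime different from $p$, to obtain $K'$, $J$, and $B$. For every prime $\ell$, Propositions 6.2 and 7.1 give
$$D_\ell(A)=D_\ell(A_{K'})=D_\ell(J)\,D_\ell(B)^{-1}=1.\qquad∎$$
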